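\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{ABSENCE OF CLASSICAL AND QUANTUM MIXING\\ WITHOUT INFINITELY MANY HIDDEN OBSERVABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical and a quantum sector are placed in an arbitrary Lie algebra of observables, with no product, Leibniz rule or tensor structure assumed. It is proved that a single polynomial interaction forces the existence of infinitely many observables commuting with all coordinates and momenta, and that their free motion cannot be confined to finitely many frequencies. The same holds for any two Planck constants with different squares. If these extra observables commute with one of the sectors, the theory is necessarily of Koopman--van Hove type or of Ehrenfest type.
\end{abstract}
\maketitle

1. Classical and quantum systems are both described by Lie algebras of observables, under the Poisson bracket and the commutator respectively. Whether the two can be joined into one interacting canonical system is an old question, which bears in particular on the possibility that gravity is not quantized \cite{Al81,BT88}. Salcedo \cite{Sa96} proved that they cannot, provided that the coordinates and momenta generate the observables as an associative algebra and that the bracket obeys the Leibniz rule. Later arguments of this kind also rely on the product of observables \cite{Sah04,Sa12,MV26}.

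Caro and Salcedo \cite{CS99} dispensed with the Leibniz rule. They kept the tensor product as the space of observables, and they prescribed the bracket of every observable of one sector with every mixed observable. These are the strong postulates. The weak postulates say only that each sector keeps its own bracket and that the two sectors commute. They were judged insufficient for definite conclusions in Ref.~\cite{CS99}, and again by Gil and Salcedo \cite{GS17}, who constructed a bracket for finite-dimensional quantum sectors. Meanwhile, interacting models with a true Lie bracket have been obtained by leaving the tensor product \cite{HR05,El12,BGT19,RBU26}, and it has been stressed that the known obstructions do not cover such models \cite{RBU26}. The appearance of additional observables has been noticed in particular constructions \cite{El12,GS17,AW22}, but we know of no proof that it is unavoidable.

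Here an obstruction is derived from the weak postulates and the existence of just one interaction, in a Lie algebra that is otherwise arbitrary. It contains the classical-quantum obstructions of Refs.~\cite{Sa96,CS99} for polynomial observables, and it also constrains the models that escape them. We then determine the form of all theories whose additional observables commute with one sector. All degrees of freedom in the two sectors are of position-momentum type.

\bigskip

2. We assume (i) that the observables form a complex Lie algebra ${\cal L}$, with bracket $(\ ,\ )$, and we write $\delta_AB=(A,B)$. A real algebra is to be complexified.

Assumption (ii) consists of the weak postulates. There are two sectors, $r=1,2$, each with a finite, non-zero number of canonical pairs $(q_i,p_i)$ and a Planck constant $\lambda_r$. Let ${\cal A}_r$ be the space of polynomials in the variables of sector $r$. It carries the Poisson bracket if $\lambda_r=0$. Otherwise it carries the bracket $[\ ,\ ]/i\lambda_r$, with $[q_i,p_j]=i\lambda_r\delta_{ij}$ and Weyl ordering. Equivalently, for linear forms $\xi,\eta$ in the variables of the sector,
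\begin{equation}
(e^\xi,e^\eta)=S_r(\xi\wedge\eta)\,e^{\xi+\eta},\qquad
S_r(u)=\frac{\sinh h_ru}{h_r},\qquad h_r=\frac{i\lambda_r}{2}.
\label{moyal}
\end{equation}
Here $\xi\wedge\eta$ is the Poisson bracket of the two forms, and $S_r(u)=u$ if $h_r=0$. Exponentials are used only as formal generating functions of polynomials. We require that ${\cal A}_1$ and ${\cal A}_2$ be Lie subalgebras of ${\cal L}$, that $({\cal A}_1,{\cal A}_2)=0$, and that the constant $1$ of both be the same central element $E\ne0$ of ${\cal L}$.

Assumption (iii) is that one interaction exists. Let $W$ be a polynomial in all the variables, not belonging to ${\cal A}_1+{\cal A}_2$. Let ${\cal D}$ be the span of ${\cal A}_1+{\cal A}_2$, $W$ and all partial derivatives of $W$. For at least one such $W$, the inclusion of ${\cal A}_1+{\cal A}_2$ in ${\cal L}$ must extend to a linear map $F\mapsto\hat F$ from ${\cal D}$ to ${\cal L}$ that obeys Hamilton's equations,
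\begin{equation}
(q_i,\hat F)=\widehat{\partial F/\partial p_i}\,,\qquad
(p_i,\hat F)=-\widehat{\partial F/\partial q_i}\,.
\label{ham}
\end{equation}
For two oscillators coupled by $W=q_1q_2$, this asks only for an observable $H$ with
\begin{equation}
(H,q_1)=(H,q_2)=0,\qquad (H,p_1)=q_2,\qquad (H,p_2)=q_1 .
\end{equation}
These equations are common to classical and quantum mechanics, and reproducing them is the benchmark proposed for hybrid theories by Peres and Terno \cite{PT01}. No bracket between two mixed observables is prescribed, nor between a mixed observable and a non-linear observable of either sector.

Let $V$ be the space of linear forms in all the $q_i,p_i$. We call the elements of
\begin{equation}
{\cal Z}=\{A\in{\cal L}:\ (A,V)=0\}
\end{equation}
hidden observables. The name means only that they commute with the canonical variables. In ordinary classical or quantum mechanics they are the constants, together with any internal degrees of freedom. Finally, let
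\begin{equation}
H_0=\tfrac12\sum_i\omega_i\,(q_i^2+p_i^2),\qquad \omega_i\neq0,
\end{equation}
be a Hamiltonian of uncoupled oscillators. By the Jacobi identity, $\delta_{H_0}$ preserves ${\cal Z}$. Our main result is the following.

\medskip
{\it If (i--iii) hold and $\lambda_1^2\neq\lambda_2^2$, there is no non-zero polynomial $\chi$ with $\chi(\delta_{H_0}){\cal Z}=0$. In particular, ${\cal Z}$ is infinite-dimensional.}
\medskip

We suppose that such a $\chi$ exists and derive $h_1^2=h_2^2$. The idea is that each sector imposes its Planck constant on the bracket of any two observables of ${\cal L}$, while the interaction supplies a rotation of one sector into the other. The proof has five steps.

(a) {\it Complete reducibility.} The operators $\delta_v$, $v\in V$, commute because $E$ is central. Let ${\cal L}_k$ consist of the observables annihilated by every product of $k+1$ of them, so that ${\cal L}_0={\cal Z}$. These observables are said to have finite degree. They form a subalgebra containing ${\cal Z}$ and the image of ${\cal D}$, and from now on ${\cal L}$ denotes this subalgebra.

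Let $V_i$ be the span of $q_i,p_i$, and let $\mathfrak s_i\cong\mathfrak{sl}_2$ be the span of the squares $\xi^2$, $\xi\in V_i$. It preserves each ${\cal L}_k$. The operator $\delta_{(q_i+ip_i)^2}$ shifts the generalized eigenvalues of $\delta_{H_0}$ by $2i\omega_i$. There are finitely many of these on ${\cal Z}$, so some power $m$ of the operator vanishes there. The annihilator of ${\cal Z}$ in the enveloping algebra of $\mathfrak s_i$ is a two-sided ideal, hence invariant under $SL_2$. Therefore $\delta_{\xi^2}^m{\cal Z}=0$ for all $\xi\in V_i$.

Taking $k$ derivatives embeds ${\cal L}_k/{\cal L}_{k-1}$ equivariantly in ${\rm Hom}({\rm Sym}^kV,{\cal Z})$, so each square acts nilpotently on ${\cal L}_k$. Since the squares span $\bigoplus_i\mathfrak s_i$, the Poincar\'e--Birkhoff--Witt theorem shows that its enveloping algebra acts on ${\cal L}_k$ through a finite-dimensional quotient. By Weyl's theorem, ${\cal L}$ is a direct sum of finite-dimensional irreducible modules.

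(b) {\it A rotation.} Among the monomials of $W$ that involve both sectors, choose one of highest degree. Differentiate $W$ until this monomial is reduced to one variable from each sector, and subtract the unmixed terms. The outcome is a non-zero $W'\in{\cal D}$, bilinear in the two sectors. We number the pairs so that $W'$ has a non-zero component in $V_1\otimes V_2$, with pair $r$ in sector $r$.

Consider the subalgebra ${\cal N}=\{A:(A,V)\subset V\}$. Its action on $V$ maps it equivariantly into $\mathfrak{sp}(V)$, which we identify with the quadratic forms. By Eq.~(\ref{ham}) the image contains $W'$. The irreducible $\mathfrak s_1\oplus\mathfrak s_2$-module $V_1\otimes V_2$ occurs exactly once among the quadratic forms, so the image contains all of it. By (a), it lifts to a submodule of ${\cal N}$. The lift $J$ of $q_1p_2-q_2p_1$ satisfies
\begin{equation}
(J,q_1)=q_2,\qquad (J,q_2)=-q_1,\qquad (J,q_1^2+q_2^2)=0 .
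\label{rot}
\end{equation}

(c) {\it The action of one canonical pair.} In this step and the next, we fix one pair $(q,p)$ and drop the indices on $\mathfrak s$, $S$ and $h$. Define the commuting operators $T_j=\delta_{q^j}$ on ${\cal L}$ and the series $T(s)=\sum_{j\ge1}T_js^j/j!$. We claim that, for some $n$, every coefficient of
\begin{equation}
\big[(2T_1\partial_s-T_2)^2-4h^2T_1^4\big]^n\,T(s)
\label{ode}
\end{equation}
is annihilated by a power of $T_1$.

Let $U$ be the space of observables commuting with $q$ and $p$. Differentiation in the remaining variables embeds the successive quotients of the spaces $U\cap{\cal L}_k$ in sums of copies of the $\mathfrak s$-module ${\cal Z}$. Thus, by (a), the irreducible components of $U$ have dimension at most $m$.

Choose an $\mathfrak s$-equivariant projection $\epsilon:{\cal L}\to U$. Let $U[q,p]$ be the polynomials with coefficients in $U$, on which $\delta_q=\partial_p$, $\delta_p=-\partial_q$, and $\mathfrak s$ acts on both factors. To each $A\in{\cal L}$ assign the polynomial on which $\delta_q^j\delta_p^k$ takes the value $\epsilon(\delta_q^j\delta_p^kA)$ at the origin. This is the usual Taylor map into a coinduced module. It commutes with $\delta_q$ and $\delta_p$ by construction, and with $\mathfrak s$ because $\epsilon$ does. It is injective, since every $A\neq0$ has a non-zero derivative, possibly of order zero, in $U$. We may therefore regard ${\cal L}$ as a submodule of $U[q,p]$, with $\epsilon$ the evaluation at the origin.

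Choose also an equivariant projection $\pi:U[q,p]\to{\cal L}$. Write $\xi=\xi_qq+\xi_pp$, and similarly for other linear forms. Define a formal series with coefficients in ${\rm End}\,U$ by
\[
\rho(\xi,\eta)z=\epsilon\big((e^\xi,\pi(ze^\eta))\big),\qquad z\in U .
\]
This series is $\mathfrak s$-invariant. By the Clebsch--Gordan decomposition, the polynomials in $\xi,\eta$ form the direct sum of spaces $(\xi\wedge\eta)^j{\cal H}_{kl}$, where ${\cal H}_{kl}$ has bidegree $(k,l)$ and is irreducible of dimension $k+l+1$. The irreducible components of ${\rm End}\,U$ have dimension at most $2m-1$, so only finitely many ${\cal H}_{kl}$ contribute to $\rho$. Hence
\begin{equation}
\rho(\xi,\eta)=\sum_jP_j(\xi,\eta)\,f_j(\xi\wedge\eta),
\label{form}
\end{equation}
a finite sum, with scalar polynomials $P_j$ and operator-valued formal series $f_j$. Moreover,
\begin{equation}
(e^\xi,A)=e^\xi\rho(\xi,\partial)A,\qquad A\in{\cal L},\quad \partial=(\partial_q,\partial_p).
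\label{symbol}
\end{equation}
Indeed, the two sides agree at the origin. As operators $O$ acting on $A$, both satisfy $[\delta_v,O]=(v\wedge\xi)O$ for $v=q,p$, so all their derivatives agree there too.

The Jacobi identity and Eq.~(\ref{moyal}) now give
\begin{equation}
\rho(\xi,\zeta+\eta)\rho(\zeta,\eta)-\rho(\zeta,\xi+\eta)\rho(\xi,\eta)
=S(\xi\wedge\zeta)\,\rho(\xi+\zeta,\eta).
\label{jac}
\end{equation}
This is an operator version of the functional equation used in Refs.~\cite{CS99,TD96}. It is to be read as follows: each coefficient in $\xi,\zeta$ is a polynomial in $\eta$, and equality holds after putting $\eta=\partial$ and restricting to ${\cal L}$. Such restricted operators form a ${\mathbb C}[\eta]$-module, which we localize at $t=\eta_p$. That is, we allow division by $t$ and treat as zero any operator annihilated by a power of $t$.

Substitute $\xi=(\alpha/t)\,q$ and $\zeta=(\beta/t)\,q+\tau\eta$, with $\alpha,\beta,\tau$ formal variables. Then
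\[
\xi\wedge\eta=\alpha,\qquad \zeta\wedge\eta=\beta,\qquad \xi\wedge\zeta=\alpha\tau\equiv c .
\]
By Eq.~(\ref{form}), $\rho((\gamma/t)q+\tau\eta,\eta)=\sum_j\tau^jR_j(\gamma)$ is a polynomial in $\tau$. After multiplication by a large power $\alpha^N$, every term of Eq.~(\ref{jac}) is a series in $\alpha,\beta,c$:
\begin{equation}
\sum_lQ_l\,F_l(\alpha+c,\beta)+\sum_lQ'_l\,F'_l(\beta-c,\alpha)
=S(c)\sum_{j=0}^N\alpha^{N-j}c^jR_j(\alpha+\beta).
\label{three}
\end{equation}
The sums are finite, $Q_l,Q'_l$ are scalar polynomials in $\alpha,\beta,c$, and $F_l,F'_l$ are formal series. The substitution $c=\alpha\tau$ sends distinct monomials to distinct monomials, so Eq.~(\ref{three}) holds with $c$ as an independent variable.

For large $k$, the operator $(\partial_\alpha-\partial_c)^k(\partial_\beta+\partial_c)^k$ annihilates the left side, whatever the series $F_l,F'_l$ are. In the variables $\alpha$, $\gamma=\alpha+\beta$ and $c$, it reads $(\partial_\alpha+\partial_\gamma-\partial_c)^k(\partial_\gamma+\partial_c)^k$. Apply it to the right side and take the coefficient of $\alpha^N$. Since $S''=h^2S$,
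\[
0=(\partial_\gamma^2-\partial_c^2)^k\,S(c)R_0(\gamma)=S(c)\,(\partial_\gamma^2-h^2)^kR_0(\gamma).
\]
The coefficient of $c$ gives $(\partial_\gamma^2-h^2)^kR_0=0$. By Eq.~(\ref{symbol}), $T(s)=e^{sq}R_0(st)$, and $t=\partial_p$ commutes with $q$. Hence every coefficient of
\[
\big[(2t\partial_s-2qt)^2-4h^2t^4\big]^k\,T(s)
\]
is annihilated by a power of $t$. Finally, $T_1=t$ and $T_2=2qt+\nu$, where $\nu$ is the action of $q^2$ on $U$. The operator $\nu$ commutes with $q$, $t$ and $\partial_s$, and $\nu^m=0$. The claim follows with $n=k+m$.

(d) {\it An identity for the bracket.} Let $\mu(A\otimes B)=(A,B)$. Let ${\cal R}$ be the commutative algebra generated by the identity and the operators $T'_j=T_j\otimes1$, $T''_j=1\otimes T_j$. Put
\[
a=T'_1,\quad b=T''_1,\quad x=T'_2,\quad y=T''_2,\qquad
\Theta=bx-ay,\quad \Lambda=2ab(a+b).
\]
We claim that there are a non-zero homogeneous polynomial $\Delta$ and an integer $n$ such that
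\begin{equation}
\mu\,\Delta(a,b)^n\,(\Theta^2-h^2\Lambda^2)^n=0\qquad\hbox{on }{\cal L}\otimes{\cal L}.
\label{key}
\end{equation}
To define $\Delta$, consider the rational functions
\[
g_{12}=\frac{a-b}{a+b},\qquad g_{13}=\frac{2a+b}{b},\qquad g_{23}=\frac{a+2b}{a}.
\]
Their squares are distinct, having different poles. Let $\Delta$ be $ab(a+b)$ times the numerators of the three differences of these squares.

The set $I=\{R\in{\cal R}:\mu R=0\}$ is an ideal. The Jacobi identity says that $T_j\mu=\mu(T'_j+T''_j)$. Thus every polynomial relation among the $T_j$ holds modulo $I$ for each of the three families $T'_j$, $T''_j$ and $T'_j+T''_j$.

Take a prime ideal containing $I$ but not $\Delta$, and work in the field of fractions of the quotient. The three families give scalar series with $T'(s)+T''(s)=(T'+T'')(s)$. None is zero, since their linear coefficients are $a$, $b$ and $a+b$. By (c), each is a combination of exponentials in $s$ with polynomial coefficients. Put $w=\Theta/\Lambda$. After subtracting the common quantity $(x+y)/[2(a+b)]$, the possible exponents of the three series are, respectively,
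\[
wb\pm ha,\qquad -wa\pm hb,\qquad \pm h(a+b).
\]
Distinct exponentials are linearly independent over the polynomials. So each series shares an exponent with another one, and at least two of the three pairs of series share an exponent. If series $i$ and $j$ do so, then $w=\pm h$ or $w=\pm hg_{ij}$. Were $w^2\neq h^2$, we would have $h\neq0$ and two of the $g_{ij}^2$ would coincide, contrary to $\Delta\ne0$. Hence $w^2=h^2$.

It follows that $\Delta\,(\Theta^2-h^2\Lambda^2)$ lies in every prime ideal containing $I$. Some power of it is therefore in $I$, which is Eq.~(\ref{key}).

(e) {\it Comparison of the sectors.} Equation~(\ref{key}) holds for the pairs $r=1,2$, with constants $h_r$, a common $n$, and eight commuting operators $a_r,b_r,x_r,y_r$. It extends to formal Laurent series in a variable $\theta$ with coefficients in ${\cal L}$, tensor products now being over the field ${\mathbb C}((\theta))$. On these series $\sigma=\exp(\theta\delta_J)$ is an automorphism. Put $\kappa_1=\cos\theta$ and $\kappa_2=\sin\theta$. For a polynomial $A$ in $q_1,p_1$, Eq.~(\ref{rot}) and assumption (ii) give
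\begin{equation}
\delta_{q_r}\sigma A=\kappa_r\,\sigma\delta_{q_1}A,\qquad
(\delta_{q_1^2}+\delta_{q_2^2})\,\sigma A=\sigma\delta_{q_1^2}A .
\label{inter}
\end{equation}

Let ${\cal M}$ be the module generated under the eight operators by all $\sigma A\otimes\sigma B$, with $A,B$ polynomials in $q_1,p_1$. Now write
\[
a=\kappa_1a_1+\kappa_2a_2,\qquad b=\kappa_1b_1+\kappa_2b_2,\qquad
\Theta_r=bx_r-ay_r,\qquad \Lambda=2ab(a+b).
\]
By Eq.~(\ref{inter}), $a_r=\kappa_ra$ and $b_r=\kappa_rb$ on the generators, and hence on ${\cal M}$. After cancelling powers of $\kappa_r$, Eq.~(\ref{key}) becomes
\[
\mu\,\Delta(a,b)^n\,(\Theta_r^2-h_r^2\kappa_r^4\Lambda^2)^n=0\quad\hbox{on }{\cal M},\qquad r=1,2 .
\]
Let $\Omega$ run over the four values $\pm h_1\cos^2\theta\pm h_2\sin^2\theta$. As a polynomial in $\Theta_1,\Theta_2,\Lambda$, the product $\prod_\Omega(\Theta_1+\Theta_2-\Omega\Lambda)$ vanishes wherever both $\Theta_r^2-h_r^2\kappa_r^4\Lambda^2$ do. By the Nullstellensatz there is an $l$ with
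\begin{equation}
\mu\,\Delta(a,b)^n\prod_\Omega(\Theta_1+\Theta_2-\Omega\Lambda)^l=0\quad\hbox{on }{\cal M}.
\label{prod}
\end{equation}

Apply this to $\sigma e^\xi\otimes\sigma e^\eta$, with $\xi,\eta\in V_1$. By Eq.~(\ref{inter}), $a$ and $b$ act as multiplication by $\xi_p$ and $\eta_p$, and $\Theta_1+\Theta_2$ acts as $2\xi_p\eta_p(\partial/\partial\xi_q-\partial/\partial\eta_q)$. Also
\[
\mu(\sigma e^\xi\otimes\sigma e^\eta)=S_1(u)\,\sigma e^{\xi+\eta},\qquad u=\xi_q\eta_p-\xi_p\eta_q .
\]
On this expression $\Theta_1+\Theta_2$ acts as $\Lambda\,d/du$ applied to $S_1$. So Eq.~(\ref{prod}) yields $\prod_\Omega(d/du-\Omega)^lS_1=0$. The exponent $h_1$ occurs in $S_1$, also when $h_1=0$. Therefore, for some choice of signs,
\begin{equation}
h_1=\pm h_1\cos^2\theta\pm h_2\sin^2\theta
\end{equation}
identically in $\theta$. This forces $h_2=\pm h_1$ and completes the proof. The last relation is the Lie-algebraic counterpart of the familiar failure of two coupled oscillators to preserve unequal commutators \cite{Sa96,MV26}.

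Several consequences follow when $\lambda_1^2\ne\lambda_2^2$. First, the polynomials ${\cal A}_1\otimes{\cal A}_2$ admit no Lie bracket that satisfies the weak postulates and for which the canonical variables generate translations, as in Eq.~(\ref{ham}). For such a bracket (iii) would hold with ${\cal Z}={\mathbb C}E$. Thus the strong postulates of Ref.~\cite{CS99} are needed only for linear observables.

Second, restricting the allowed Hamiltonians does not help. If (i) and (ii) hold and ${\cal Z}={\mathbb C}E$, then every observable of finite degree lies in ${\cal A}_1+{\cal A}_2$. To see this, extend evaluation at the origin from ${\cal A}_1+{\cal A}_2$ to a linear functional on ${\cal L}$. The corresponding Taylor map in all the variables embeds ${\cal L}$ in the polynomials and fixes both sectors. Any further polynomial in its image would satisfy (iii).

Third, internal or spectator degrees of freedom do not help either, however many there are, since $\delta_{H_0}$ annihilates them. The hidden observables are in fact produced by the coupling itself: the result applies to the subalgebra generated by the two sectors and $\hat W$.

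\bigskip

3. The hidden observables cannot commute with both sectors, but they may commute with one. Let us add the assumption (iv) that ${\cal Z}$ commutes with the quadratic forms of sector 2. This may be either the classical or the quantum sector. As before, ${\cal L}$ is the algebra of observables of finite degree. The form of the theory is then fixed.

\medskip
{\it If (i--iv) hold, ${\cal L}$ has an ideal ${\cal B}\otimes{\cal A}_2$, where ${\cal B}$ is an algebra with unit $E$ containing ${\cal A}_1$ as a Lie subalgebra. Every observable is the sum of an element of this ideal and one that commutes with sector 2. If $\lambda_2\ne0$, then ${\cal B}$ is associative and the bracket on the ideal is the commutator divided by $i\lambda_2$. If $\lambda_2=0$, then ${\cal B}$ is a commutative Poisson algebra and the ideal is the tensor product of Poisson algebras.}
\medskip

The argument recovers a product from the Jacobi identity, in the manner familiar from Lie algebras graded by root systems \cite{BM92}. Let $U$ now be the commutant of all the canonical variables of sector 2, and $\mathfrak s$ the symplectic algebra of its quadratic forms. Write $S=S_2$ and $h=h_2$. The proof of complete reducibility and the Taylor embedding apply with $m=1$. So $\mathfrak s$ acts trivially on $U$, and ${\cal L}$ embeds equivariantly in the $U$-valued polynomials of sector 2.

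The spaces ${\cal P}_k$ of homogeneous polynomials of degree $k$ are inequivalent irreducible modules, and ${\cal L}$ is closed under differentiation. Hence
\[
{\cal L}=\bigoplus_kU_k\otimes{\cal P}_k,\qquad U=U_0\supset U_1\supset U_2\supset\cdots,
\]
with ${\cal A}_2=\bigoplus_kE\otimes{\cal P}_k$. The symplectic invariants of one vector are constants, and those of two vectors are functions of $\xi\wedge\eta$. Evaluating brackets at the origin and then taking derivatives, as for Eq.~(\ref{symbol}), we find
\[
(e^\xi,z)=0\quad(z\in U),\qquad (e^\xi,z\eta)=(\xi\wedge\eta)\,ze^\xi\quad(z\in U_1).
\]
The coefficients are fixed by the terms of order zero and one in $\xi$. The first relation says that $U$ commutes with sector 2. The second shows that $U_k=U_1\equiv{\cal B}$ for all $k\ge1$.

For $z\in U$, the derivation $\delta_z$ commutes with $\mathfrak s$ and with the translations of sector 2, so it acts on the coefficients alone. Thus ${\cal B}$ is an ideal of $U$, ${\cal B}\otimes{\cal A}_2$ is an ideal of ${\cal L}$, and ${\cal L}=U+{\cal B}\otimes{\cal A}_2$. Some derivative of $\hat W'$ with respect to a variable of sector 2 is a non-zero linear form $v$ of sector 1. Therefore $v\in{\cal B}$, and ${\cal B}\supset(v,{\cal A}_1)={\cal A}_1$.

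By invariance again, for $z,z'\in{\cal B}$,
\[
(ze^\xi,z'e^\eta)=F(z,z';\xi\wedge\eta)\,e^{\xi+\eta}.
\]
The series $F$ has coefficients in ${\cal B}$, since it also multiplies the terms of positive degree. With $\alpha=\xi\wedge\eta$, $\beta=\zeta\wedge\eta$ and $c=\xi\wedge\zeta$, which are independent, the Jacobi identity reads
\begin{equation}
F\big(z,F(z',z'';\beta);\alpha+c\big)-F\big(z',F(z,z'';\alpha);\beta-c\big)
=F\big(F(z,z';c),z'';\alpha+\beta\big).
\label{jacF}
\end{equation}
We know that $F(E,E;u)=S(u)E$ and $F(E,z;u)=uz+O(u^2)$. Setting $z=z'=E$ and $\beta=0$, the terms linear in $\alpha$ give $F(E,z'';u)=S(u)z''$. Setting only $z=E$, we then obtain for $F(u)=F(z',z'';u)$
\[
S(\alpha+c)F(\beta)-S(\alpha)F(\beta-c)=S(c)F(\alpha+\beta).
\]
Applying $\partial_\alpha^2\partial_c$ at $\alpha=c=0$ gives $F''=h^2F$. Together with antisymmetry, this defines a bilinear product on ${\cal B}$, with unit $E$, through
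\begin{equation}
F(z,z';u)=\frac{e^{hu}\,zz'-e^{-hu}\,z'z}{2h}\quad(h\ne0),\qquad
F(z,z';u)=(z,z')+u\,zz'\quad(h=0).
\label{two}
\end{equation}
For $h\neq0$, the coefficient of $e^{h(\alpha+\beta+c)}$ in Eq.~(\ref{jacF}) is the associative law. For $h=0$, the product is commutative by antisymmetry, the coefficient of $\beta c$ is the associative law, and the coefficient of $\beta$ is the Leibniz rule. The two expressions (\ref{two}) are exactly the stated brackets on ${\cal B}\otimes{\cal A}_2$, which proves the result.

Conversely, any such algebra ${\cal B}\supset{\cal A}_1$ gives a theory ${\cal B}\otimes{\cal A}_2$ satisfying (i--iv), with every polynomial interaction realized in the subspace ${\cal A}_1\otimes{\cal A}_2$. Both cases have known realizations. If sector 2 is quantum, the classical observables must be represented in ${\cal B}$ so that Dirac's rule holds exactly, that is, they must be prequantized. For one classical pair, van Hove's operators \cite{VH51}
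\[
f\mapsto f-p\,\partial_pf+i\hbar\,\{f,\cdot\,\}
\]
do this, and lead to the hybrids of Refs.~\cite{BGT19,RBU26}. The hidden observables are then the polynomials in a second pair, $\partial_p$ and $p+i\hbar\partial_q$. If sector 2 is classical, the quantum observables must be represented in a commutative Poisson algebra. Polynomials in their expectation values do this, and give Ehrenfest dynamics \cite{El12}. The hidden observables then include all the central moments, such as $\langle q^2\rangle-\langle q\rangle^2$.

These examples show that (i--iii) are consistent for a classical and a quantum sector, and that either sector alone can be responsible for the failure of $\chi(\delta_{H_0}){\cal Z}=0$. The condition $\lambda_1^2\ne\lambda_2^2$ in the main result is necessary, since the bracket (\ref{moyal}) depends only on $\lambda_r^2$.

Nor can the word ``polynomial'' simply be removed from (iii). Let ${\cal G}$ consist of the polynomials times $\exp[-\sum_i(q_i^2+p_i^2)]$. Let each sector act on ${\cal G}$ by its own Poisson or Moyal bracket, and set $({\cal G},{\cal G})=0$. The semidirect sum of ${\cal A}_1+{\cal A}_2$ and ${\cal G}$ satisfies (i), (ii) and Eq.~(\ref{ham}), with ${\cal Z}={\mathbb C}E$.

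\bigskip

4. In summary, under assumptions (i--iii), two sectors with $\lambda_1^2\ne\lambda_2^2$ can interact only by generating infinitely many hidden observables, whose motion under uncoupled oscillators obeys no common linear differential equation with constant coefficients. This parallels the Groenewold--van Hove obstruction to quantization, which prequantization avoids by representing the canonical variables with infinite multiplicity \cite{Gr46,VH51,Go98}. Here, however, neither a Hilbert space nor a product is presupposed. With assumption (iv), a product and the Leibniz rule emerge from the Jacobi identity, and both sectors lie inside a larger theory that is entirely quantum or entirely classical. The results concern Lie brackets only. They do not address positivity of states, irreversible hybrid dynamics, or theories that admit no polynomial interaction.

\end{document}
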